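\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[On formal and analytic equivalence]{On formal and analytic
equivalence of linear differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the convergence of formal
equivalences of analytic linear differential operators, and of equations,
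in line bundles. The order, the dimension and the symbol are arbitrary. It
follows that the jet orbits at a point are a complete system of analytic
invariants for any operator that is tangent neither to a foliation nor to a
hypersurface through this point. This covers generic points of type change
and all operators of H\"ormander type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper starts from the work \cite{LY1} of Valentin Lychagin and Valeriy
Yumaguzhin on the equivalence of linear differential operators in line
bundles. We study this problem, in the analytic category, at the points
where their methods stop. There the symbol may change its type, and the
differential invariants may have poles or fail to give coordinates.

The subject began with the curvature of Bernhard Riemann and the invariants
of Pierre-Simon Laplace. The theory of hyperbolic equations in the plane
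was completed by Lev Ovsyannikov \cite{Ovs} and Nail Ibragimov \cite{Ibr}.
Ordinary operators were treated by Niky Kamran and Peter Olver \cite{KO}.

In \cite{LY1} operators of order $k\geq3$ in dimension $n\geq2$ are
classified under conditions of constant type and of general position, and
mixed type is singled out as the singular case. In the later paper
\cite{LY2} constant type is no longer required, but general position is.

Invariants computed from jets see only the formal class of an operator.
Hence the basic question at a singular point is whether the formal class
determines the analytic one.

For vector fields, i.e.\ for $k=1$, it does not. Divergence is caused by
small divisors, studied by Carl Siegel and Alexander Bruno \cite{Bru}, and
by Stokes phenomena, classified by Jean Martinet and Jean-Pierre Ramis
\cite{MR}.

For $k\geq2$ the closest work we know is that of Martin Klime\v{s}
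\cite{Kl} on point equivalence of singular ordinary equations of the second
order. For mixed type equations in the plane, normal forms of the principal
part are due to Francesco Tricomi, Maria Cibrario and Alexey Davydov, see
\cite{Dav}. Laurent Stolovitch \cite{Sto} proved convergence theorems for
problems with big denominators, such as non-degenerate metrics. The
analogous question in CR geometry has a developed theory, with both
convergence \cite{BER} and divergence \cite{KS} results.

We answer the question for all $k$ and $n$ in terms of the linear system
for infinitesimal symmetries. \emph{Formal equivalences of an operator
converge at all points if and only if this system has finite type and
regular singularities} (Theorem \ref{main}). Finite type alone forces
Gevrey growth, so there are no small divisors. The same holds for
homogeneous equations.

We then verify this condition. \emph{If an operator is not tangent to a
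foliation and preserves no hypersurface through a point, then all its
formal equivalences at this point converge} (Theorem \ref{operators}).
Thus its jet orbits, the singular ones included, solve the local
equivalence problem. This applies to the operators of Tricomi and Keldysh,
to folded singularities, and to every real-analytic H\"ormander operator.
Neither hypothesis can be dropped.

The first step of the proof is a convergence theorem for overdetermined
nonlinear systems. It extends the theorem of Edmond Maillet and Bernard
Malgrange \cite{Mal1} for ordinary equations, and it rests on the
regularity criterion of Pierre Deligne \cite{Del}. Pfaffian systems with
logarithmic poles were treated by Raymond G\'erard and Yasutaka Sibuya
\cite{GS}.

The second step establishes finite type. We optimize weights, as in the
multitype of David Catlin \cite{Cat}, and reduce to an abelian quotient, as
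in the finiteness criterion of Noboru Tanaka \cite{Tan}.

In the third step we show that a symmetry of exponential growth forces the
operator to preserve a hypersurface. Conversely, such symmetries produce
divergent equivalences by gluing sectors, in the manner of \cite{MR}.

All our results are local. We do not describe the analytic moduli that
appear in the irregular case.

\section{Differential operators and their symmetries}

\subsection{Notations}

Let $M$ be a connected complex manifold of dimension $n\geq1$, let $\xi$ be
a holomorphic line bundle, and let $A\in\mathbf{Diff}_k(\xi)$ be a
holomorphic operator of order $k\geq1$. For a real-analytic operator all
hypotheses refer to its complexification.

We fix a point $p\in M$, coordinates centered at $p$, and a local
trivialization of $\xi$. The rings of convergent and formal power series
are $\cO$ and $\wh\cO$, their fields of fractions are $K$ and $\wh K$, and
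$\cD=K[\partial_1,\dots,\partial_n]$. A formal series is \emph{Gevrey} if
for some $C$ and $s$ its homogeneous parts of degree $j\geq1$ are bounded
by $C^j(j!)^s$ on the unit ball.

\subsection{Group actions}

For a local diffeomorphism $\phi$ and invertible functions $g,g'$ put
\[
Tu=g\cdot(u\circ\phi),\qquad T'u=g'\cdot(u\circ\phi).
\]
An \emph{equivalence of the equations} $Au=0$ and $Bu=0$ is a triple
$(\phi,g,g')$ such that
\begin{equation}\label{equiv}
AT=T'B .
\end{equation}
It is an \emph{equivalence of the operators} if $T'=T$. We speak of a
\emph{formal equivalence at $p$} when $\phi,g,g'$ are invertible formal
series at $p$. The germ $B$ is always holomorphic, and no other condition
is imposed on it. The two problems will be treated in parallel.

\subsection{Symmetry connection}

A \emph{symmetry} of the equation is a pair $X=v+c$, $X'=v+c'$, where $v$
is a vector field and $c,c'$ are functions, such that
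\begin{equation}\label{sym}
AX=X'A .
\end{equation}
It is a symmetry of the operator if $X'=X$.

Relation (\ref{sym}) is a linear differential system for $c$, $c'$ and the
components of $v$. Let $\cM_{[A]}$ be the left $\cD$-module with these
unknowns as generators and these equations as relations. Let $\cM_A$ be its
quotient by the relation $c'=c$. The letter $\cM$ stands for $\cM_A$ in the
problem for operators and for $\cM_{[A]}$ in the problem for equations.

The same presentation with holomorphic coefficients defines a sheaf on $M$,
filtered by coherent sheaves. Outside countably many proper analytic
subsets all quotients of this filtration are free. At such a point the
formal symmetries form a space of dimension $r=\dim_K\cM$ (an infinite
dimensional space if $r=\infty$). In particular, $r$ does not depend on
$p$.

We say that $\cM$ has \emph{finite type} if $r<\infty$. Then a basis
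$z=(z_1,\dots,z_r)$ of $\cM$ satisfies a flat meromorphic system
\begin{equation}\label{conn}
dz=\Gamma z,
\end{equation}
the \emph{symmetry connection}. Its solutions correspond bijectively to
symmetries. Both directions of this correspondence are given by linear
differential operators with meromorphic coefficients.

\subsection{Regular singularities}

A linear system over $\C((t))$ is \emph{regular} if a gauge transformation
over $\C((t))$ takes it to a system with at most a simple pole. Quotients
and extensions of regular differential modules are regular.

A flat meromorphic system (\ref{conn}) is \emph{regular along} an
irreducible hypersurface $H$ if it is regular on discs transversal to $H$
at general points. It is \emph{regular at $p$} if it is regular along all
hypersurfaces through $p$. We use the following classical facts.

\begin{theorem}\label{known}
Let (\ref{conn}) be a flat meromorphic system.
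\begin{enumerate}
\item If it is regular at $p$, then it is regular on every analytic curve
germ through $p$ that does not lie in the polar set of $\Gamma$
\cite[II.4.1]{Del}, \cite{An}.
\end{enumerate}
Let now the system be irregular along $H$, and let $(x,y)$ be coordinates
centered at a general point $q\in H$, with $H=\{x=0\}$.
\begin{enumerate}
\setcounter{enumi}{1}
\item There is a formal solution $x^\kappa e^{\varphi}z_0\neq0$. Here
$\kappa\in\C$, the function $\varphi$ and the vector $z_0$ are formal
Laurent series in some $x^{1/N}$ with coefficients holomorphic in $y$, and
$\varphi$ has a pole \cite[\S\S2--3]{An}.
\item Let $\cS$ be the sheaf, on the circle of directions $\arg x$, of
solutions that are flat, i.e.\ $O(|x|^j)$ for all $j$, in small sectors
and uniformly for $y$ near $0$. Then $H^0(S^1,\cS)=0$, and
$\dim H^1(S^1,\cS)$ equals the irregularity, which is positive
\cite[Ch.~IV]{Mal2}, \cite{Sab}.
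\end{enumerate}
\end{theorem}

\section{Formal solutions of nonlinear systems}

\subsection{Ordinary equations}

We need the Maillet--Malgrange theorem in a form suitable for systems.

\begin{proposition}\label{ode}
Let $\wh U\in\C[[t]]^m$ satisfy $dU/dt=f(t,U)$, where $f=P/Q$, the vector
$P$ and the function $Q$ are holomorphic at $(0,\wh U(0))$, and
$Q(t,\wh U)\neq0$. Then $\wh U$ is Gevrey. If the linear system with matrix
$f_U(t,\wh U)$ is regular, then $\wh U$ converges.
\end{proposition}

\begin{proof}
Write $U_j$ for the Taylor polynomial of $\wh U$ of degree $j$, and let $b$
be the order of $Q(t,\wh U)$. The substitution $U=U_{b+1}+t^{b+1}W$ turns
$Q$ into $t^b$ times a unit, and it changes the linearized system by a
gauge transformation. So we may assume that $Q$ is a power of $t$. Formal
solutions of such a system are multisummable \cite{Bra}, hence Gevrey.

In the regular case there is $S\in\mathrm{GL}_m(\C((t)))$ such that
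\[
S^{-1}f_U(t,\wh U)S-S^{-1}\,dS/dt=R/t+O(1),
\]
with a constant matrix $R$. After truncation at a high order we may assume
that $S$ is a Laurent polynomial.

Substitute $U=U_{2N}+t^NSW$ and expand $f$ around $U_{2N}$. In the equation
for $W$, the free term and the terms nonlinear in $W$ are divisible by
$t^{N-C}$, with $C$ independent of $N$. The matrix $f_U(t,U_{2N})$ differs
from $f_U(t,\wh U)$ by $O(t^{2N-C})$. Hence for large $N$ we have
$\wh W\in t\,\C[[t]]^m$ and
\[
t\,dW/dt=(R-N)W+t\,f_1(t,W),
\]
where $f_1$ is holomorphic at the origin. Also $\|(j+N-R)^{-1}\|\leq1$ in
the maximum norm for all $j\geq1$. By induction on the degree, $\wh W$ is
majorized by the holomorphic solution of $\omega=t\,F(t,\omega,\dots,\omega)$,
where $F$ is a convergent common majorant of the components of $f_1$.
\end{proof}

\subsection{Overdetermined systems}

Let $\wh u\in\wh\cO^m$. Denote by $R_N$ the ring of polynomials in the jet
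variables $u^j_\alpha$, $1\leq|\alpha|\leq N$, whose coefficients are
holomorphic in $(x,u)$ at $(0,\wh u(0))$. Put $R=\bigcup R_N$, and let
$D_i$ be the total derivatives.

For $G\in R$ let $\wh G\in\wh\cO$ be its value on $\wh u$, and put
\[
\ell(G)=\sum_{j,\,|\alpha|\geq0}
\wh{\Bigl(\frac{\partial G}{\partial u^j_\alpha}\Bigr)}\,du^j_\alpha .
\]
The $\wh K$-space $\mathcal J$ with basis $du^j_\alpha$ is a free module
over $\wh K[\partial]$, and $\partial_i\ell(G)=\ell(D_iG)$. If $\wh u$
solves a system $\mathcal E_a=0$, $\mathcal E_a\in R$, its
\emph{linearization} $\mathcal L$ is the quotient of $\mathcal J$ by the
submodule generated by the $\ell(\mathcal E_a)$.

\begin{theorem}\label{maillet}
Suppose that $\mathcal L\simeq\wh K\otimes_K\cM$, where $\cM$ is a
$\cD$-module with $\dim_K\cM<\infty$. Then $\wh u$ is Gevrey. If $\cM$ is
regular at the origin, then $\wh u$ converges.
\end{theorem}

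\begin{proof}
Put $\fp=\{G\in R:\wh G=0\}$ and $\Omega=\mathcal J/\wh K\ell(\fp)$. The
ideal $\fp$ is stable under the $D_i$, so $\Omega$ is a quotient module of
$\mathcal L$.

\emph{Step 1: all jets are rational functions of finitely many.}
Let $L_N\subset\wh K$ be the field generated by the values of the elements
of $R_N$, and let $L=\bigcup L_N$. The space of K\"ahler differentials of
$L$ over $L_0$, tensored with $\wh K$, is the quotient of $\Omega$ by the
span of $du^1,\dots,du^m$. It has finite dimension. So $L$ has finite
transcendence degree over $L_0$, and it is algebraic over some $L_{N-1}$.

Differentiating the minimal polynomial of an element of $L_N$ over
$L_{N-1}$, we see that its derivatives lie in $L_N$. Therefore $L=L_N$.

Let $\mathcal A$ be the localization of $R_N$ at $\fp\cap R_N$. The maps
$G\mapsto\wh G$ and $\ell$ extend to $\mathcal A$. For each jet variable of
order greater than $N$ choose an element of $\mathcal A$ with the same
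value. This defines an $R_N$-algebra homomorphism $\rho:R\to\mathcal A$
with $\wh{\rho G}=\wh G$, and
\begin{equation}\label{rho}
\ell(\rho G)\equiv\ell(G)\pmod{\wh K\ell(\fp)} .
\end{equation}

Let $U$ be the vector of all jet variables of orders $0,\dots,N$, and let
$V\subset\mathcal J$ be the span of the components of $dU$. By (\ref{rho})
the map $V\to\Omega$ is onto. The linear map
$du^j_\alpha\mapsto\ell(\rho u^j_\alpha)$ is the identity on $V$, and by
the chain rule it sends $\ell(G)$ to $\ell(\rho G)$. Hence the kernel of
$V\to\Omega$ is spanned by $\ell(\fp\cap R_N)$.

\emph{Step 2: a first order system.}
Choose $G_1,\dots,G_s\in\fp\cap R_N$ such that the $\ell(G_a)$ form a basis
of this kernel. Choose components $z_b$ of $U$ such that the $dz_b$ form a
basis of $\Omega$. The Jacobi matrix of $(G_a,z_b)$ with respect to $U$ is
invertible over $\mathcal A$. So there are unique vectors $f_i$ over
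$\mathcal A$ such that the derivations
$\delta_i=\partial_{x_i}+f_i\cdot\partial_U$ satisfy
\[
\delta_iG_a=0,\qquad \delta_iz_b=\rho(D_iz_b).
\]
The vector $\partial_i\wh U$ solves the same linear equations as $\wh f_i$.
Thus
\begin{equation}\label{complete}
\partial_i\wh U=f_i(x,\wh U).
\end{equation}

The linearization of (\ref{complete}) is the connection on $V$ given by
$\nabla_i\,dU=\ell(f_i)$. By the chain rule
$\nabla_i\ell(G)=\ell(\delta_iG)$ for $G\in\mathcal A$. So
$\nabla_i\ell(G_a)=0$, and by (\ref{rho}) the map $V\to\Omega$ takes
$\nabla_i$ to $\partial_i$. Therefore $V$ is an extension of $\Omega$ by a
trivial module.

\emph{Step 3: restriction to lines.}
Choose $0\neq h\in\wh\cO$ such that $\wh\cO[1/h]$ contains the matrices of
all the above connections and maps. Let it also contain the inverses of one
non-zero maximal minor of each map, of the values of the denominators of
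the $f_i$, and of an equation of the polar set of $\cM$. If $\lambda\in\C^n$
is not a zero of the lowest homogeneous part of $h$, the substitution
$x=t\lambda$ maps this ring to $\C((t))$. The series $\wh U(t\lambda)$ then
solves
\[
dU/dt=\sum\lambda_if_i(t\lambda,U),
\]
and it is Gevrey by Proposition \ref{ode}.

The linearization of this system is an extension, by a trivial module, of a
quotient of the restriction of $\cM$ to the line. If $\cM$ is regular at
the origin, the linearization is regular by Theorem \ref{known}(1). In that
case $\wh U(t\lambda)$ converges.

Let $P_j$ be the homogeneous parts of $\wh u$. For every $\lambda$ in an
open set we have $|P_j(\lambda)|\leq C^j(j!)^s$, $j\geq1$, with integers
$C,s$ depending on $\lambda$, and with $s=0$ in the regular case. By
Baire's theorem one pair $(C,s)$ serves on a closed ball
$|\lambda-\lambda_0|\leq\varepsilon$. Since $P_j(x)$ is the coefficient of
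$\tau^j$ in $P_j(\lambda_0+\tau x)$, Cauchy's inequality gives the same
bound for $|x|\leq\varepsilon$.
\end{proof}

\section{Differential operators of finite type}

\subsection{Weighted symbols}

\begin{definition}
The operator $A$ is \emph{tangent to a foliation} if it lies in the ring
generated by $K$ and a proper $K$-subspace $\cF$ of meromorphic vector
fields that is closed under the bracket.
\end{definition}

Near general points such an operator is a family of operators in fewer
variables. This is impossible if at one point the symbol essentially
involves all $n$ variables.

Let $e_1,\dots,e_n$ be a frame of vector fields over $K$. Write
\[
[e_i,e_j]=\sum c_{ij}^le_l,\qquad
A=\sum_{|\alpha|\leq k}a_\alpha e_1^{\alpha_1}\cdots e_n^{\alpha_n}.
\]
We call weights $w_1,\dots,w_n\geq1/k$ \emph{admissible} for the frame if
\[
\langle w,\alpha\rangle\leq1\ \text{ when }a_\alpha\neq0,\qquad
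w_l\leq w_i+w_j\ \text{ when }c_{ij}^l\neq0 .
\]
Give $e_i$ the weight $w_i$, and give functions the weight $0$. This
defines filtrations of the vector fields and of $\cD$. The associated
graded objects are a positively graded nilpotent Lie algebra $\fn$ over $K$
and its enveloping algebra $\mathbf U(\fn)$. Let $A_0$ be the class of $A$
in degree $1$.

A character $\eta:\fn/[\fn,\fn]\to\overline K$ defines a derivation
$\partial_\eta$ of $\overline K\otimes\mathbf U(\fn)$, with
$\partial_\eta e=\eta(e)$ for $e\in\fn$. It also defines an automorphism
$P\mapsto P^\eta=\exp(\partial_\eta)P$.

\begin{proposition}\label{weights}
If $A$ is not tangent to a foliation, there are a frame and rational
admissible weights such that $A_0^\eta\neq A_0$ for every character
$\eta\neq0$.
\end{proposition}

\begin{proof}
The weights admissible for a frame form a closed rational polyhedron, which
contains $(1/k,\dots,1/k)$. Only finitely many polyhedra arise in this way.

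They are bounded. Indeed, if some $w_i>2^n$, then one of the $n$ intervals
$(2^j,2^{j+1}]$, $0\leq j<n$, contains no weight. The fields with
$w_l\leq2^j$ then span a proper subspace closed under the bracket, and $A$
is tangent to it.

Choose a frame and rational admissible weights with the largest
$\sum w_i$. Suppose that $A_0^\eta=A_0$ for some $\eta\neq0$. Then
$A_0^{j\eta}=A_0$ for all integers $j$, so $\partial_\eta A_0=0$. This
condition on $\eta$ is linear, homogeneous for the grading, and defined
over $K$. So we may take $\eta$ with values in $K$ and supported in one
degree.

Change the frame within this degree, so that $\eta$ equals $1$ on the class
of one field $e_l$ and $0$ on the classes of the others. The weights remain
admissible. As $\partial_\eta A_0=0$, every monomial of $A$ containing
$e_l$ has weight less than $1$. As $\eta$ vanishes on $[\fn,\fn]$, we have
$w_l<w_i+w_j$ whenever $c_{ij}^l\neq0$. Hence $w_l$ can be increased, a
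contradiction.
\end{proof}

\subsection{Finiteness}

\begin{proposition}\label{nil}
Let $\cG$ be a finitely generated graded $\mathbf U(\fn)$-module. If
$\cG/[\fn,\fn]\cG$ has finite dimension, then so has $\cG$.
\end{proposition}

\begin{proof}
We use induction on $\dim[\fn,\fn]$. A non-zero homogeneous element
$z\in[\fn,\fn]$ of top degree is central. By induction $\cG/z\cG$ has
finite dimension, so the graded module $\cG$ is finitely generated over
$K[z]$. On the finite dimensional $K(z)$-space $K(z)\otimes_{K[z]}\cG$ the
scalar $z$ is a sum of commutators, so it has trace zero. Hence this space
is zero, and $\cG$ is a torsion module.
\end{proof}

\begin{theorem}\label{finite}
The module $\cM_A$ has finite type if and only if $A$ is not tangent to a
foliation.
\end{theorem}

\begin{proof}
If $A$ is tangent to a foliation, then near a general point all functions
of a first integral are symmetries.

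Otherwise take the frame of Proposition \ref{weights}, and put $e_0=1$,
$w_0=0$. The space $\cM_A\otimes_K\cD$ of operators with coefficients in
$\cM_A$ is a $\cD$-bimodule, in which vector fields act from the left by
the Leibniz rule. By the definition of $\cM_A$ it contains an element
$X=\sum_{i=0}^n m_i\otimes e_i$ with $AX=XA$, and the $m_i$ generate
$\cM_A$.

Filter $\cM_A$ by giving $m_i$ the weight $-w_i$. The associated graded
module $\cG$ is generated over $\mathbf U(\fn)$ by the classes $\bar m_i$.
The element $X$ has weight at most $0$, and its class $\bar X$ in
$\cG\otimes\mathbf U(\fn)$ satisfies $A_0\bar X=\bar XA_0$.

Suppose that $\dim_K\cG=\infty$. By Proposition \ref{nil}, the support of
the module $\cG/[\fn,\fn]\cG$ over the polynomial ring
$\mathbf U(\fn/[\fn,\fn])$ contains a point $\eta\neq0$. So there is a
$K$-linear map $0\neq\Lambda:\cG\to\overline K$ with
$\Lambda(eg)=\eta(e)\Lambda(g)$ for $e\in\fn$. Applying it, we obtain
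\begin{equation}\label{char}
A_0^\eta Y=YA_0,\qquad Y=\sum\Lambda(\bar m_i)\bar e_i\neq0 .
\end{equation}
The algebra $\overline K\otimes\mathbf U(\fn)$ is a graded domain.
Comparing the lowest homogeneous components in (\ref{char}), we find that
$A_0^\eta$ has no terms of degree less than $1$. So $A_0^\eta=A_0$, a
contradiction.
\end{proof}

For equations we need one more notion.

\begin{definition}
The equation $Au=0$ is \emph{split} if on some open subset of $M$, in
suitable coordinates $(s,y)$, $y\in\C^{n-1}$, and a suitable
trivialization, $A=f\cdot C(y,\partial_y)\,\partial_s^{\,j}$ with a
function $f$ and $j\geq0$.
\end{definition}

\begin{proposition}\label{symbol}
Suppose that at one point of $M$ the symbol $\sigma$ of $A$ cannot be
written as $\zeta_1^{\,j}Q(\zeta_2,\dots,\zeta_n)$, $j\geq0$, in any linear
coordinates. Then $\cM_{[A]}$ has finite type and the equation is not
split.
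\end{proposition}

\begin{proof}
The excluded forms are the products $l^jQ$, where $l$ is linear and
$\partial_\eta Q=0$ for some $\eta\neq0$. They form the cone over a
projective variety. By analyticity the symbol lies outside this cone at
general points, so the equation is not split.

Repeat the previous proof for $\cM_{[A]}$, with the coordinate frame and
the weights $1/k$. Infinite type would give, over $\overline K$,
\[
\sigma(\zeta+\eta)\,(l(\zeta)+c)=(l(\zeta)+c')\,\sigma(\zeta),
\qquad\eta\neq0,\quad(l,c,c')\neq0 .
\]
Hence $l\,\partial_\eta\sigma=(c'-c)\sigma$. If $l=0$, then $c'=c\neq0$ and
$\partial_\eta\sigma=0$. If $l\neq0$ and $l(\eta)=0$, the operator
$l\,\partial_\eta$ is nilpotent, and again $\partial_\eta\sigma=0$. If
$l(\eta)\neq0$, it is proportional to $\zeta_1\partial_{\zeta_1}$ in
suitable coordinates. In all cases $\sigma$ lies in the excluded cone.
\end{proof}

\section{Singularities of the symmetry connection}

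\subsection{Indicial operators}

Let $H=\{h=0\}$ be a hypersurface germ at $p$, with $h\in\cO$ irreducible.
We take a representative whose smooth part is connected. Near a smooth
point choose coordinates $(x,y)$ with $H=\{x=0\}$, and put
$\theta=x\partial_x$.

Let $K_H$ be the field of meromorphic germs in $y$, and let
$L=K_H((x^{1/N}))$. Every non-zero operator $P$ over $L$ has a unique
expansion
\[
P=x^{\nu(P)}\bigl(P^0+\cdots\bigr),\qquad
0\neq P^0\in K_H[\partial_y][\theta],
\]
where the dots stand for terms with positive powers of $x$. Put
$d(P)=\deg_\theta P^0$. Since $\theta x^b=x^b(\theta+b)$, we have
\begin{equation}\label{add}
\nu(PQ)=\nu(P)+\nu(Q),\qquad d(PQ)=d(P)+d(Q).
\end{equation}

\begin{definition}
The operator $A$ \emph{preserves} $H$ if $A(h^j\cO)\subset h^j\cO$ for all
$j$. It is \emph{transversal} to $H$ if $d(A)>0$ at all smooth points of
$H$ near $p$, in all coordinates as above.
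\end{definition}

Applying $A$ to the functions $x^ju(y)$, we see that $A$ preserves $H$ only
if $\nu(A)\geq0$. In that case it is a polynomial in $x\partial_x$ and
$\partial_y$ with holomorphic coefficients.

\begin{proposition}\label{trans}
If $A$ does not preserve $H$, then it is transversal to $H$.
\end{proposition}

\begin{proof}
Let $d(A)=0$ in some chart. Choose a holomorphic $u(y)$ with $A^0u\neq0$.
The function $Au=x^{\nu(A)}(A^0u+\cdots)$ is holomorphic, so
$\nu(A)\geq0$. Hence all the operators $h^{-j}Ah^j$ are holomorphic in this
chart. As $H$ is irreducible, they are holomorphic at $p$.
\end{proof}

\subsection{Regularity}

We can now exclude symmetries of exponential growth.

\begin{theorem}\label{regular}
Let $A$ be transversal to $H$.
\begin{enumerate}
\item If $\cM_A$ has finite type, then it is regular along $H$.
\item If $\cM_{[A]}$ has finite type and the equation is not split, then
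$\cM_{[A]}$ is regular along $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\cM$ is irregular along $H$. Theorem \ref{known}(2) gives a
symmetry
\[
X=EY,\qquad X'=EY',\qquad E=x^\kappa e^\varphi ,
\]
where $Y$ and $Y'=Y+m$, $m\in L$, are non-zero operators over $L$ of order
at most $1$. Here $\varphi=b(y)x^{-a}+\cdots$ with $a>0$. Moving to a
nearby point of $H$ and replacing $x$ by $xb^{-1/a}$, we may assume that
$b=1$.

For an integer $c$ and a non-zero operator $P$ over $L$ put
$P_c=E^{-c}PE^c$. We claim that
\begin{equation}\label{almost}
d(P_c)=0\quad\text{for all but finitely many }c .
\end{equation}
Conjugation by a power of $x$ changes neither $\nu$ nor $d$, so in proving
this we may take $\kappa=0$. Then $P_c$ is a polynomial in $c$, and
$dP_c/dc=[P_c,\varphi]$. Let $\nu_*$ be the least value of $\nu$ on the
coefficients of this polynomial. Then $\nu([P_c,\varphi])\geq\nu_*$ for all
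$c$, and $\nu(P_c)=\nu_*$ for almost all $c$. But if $d(P_c)>0$, the
commutator $[P_c,\varphi]$ begins with the non-zero term
\[
x^{\nu(P_c)-a}\bigl(P_c^0(\theta-a)-P_c^0(\theta)\bigr).
\]
This proves (\ref{almost}).

Relation (\ref{sym}) gives $A_{c+1}Y_c=Y'_cA_c$ for all $c$. By
transversality and (\ref{almost}) there is a largest integer $c$ with
$d(A_c)>0$. For this $c$, formula (\ref{add}) gives
\[
d(Y_c)=d(Y'_c)+d(A_c)>d(Y'_c).
\]
This is impossible if $Y'=Y$, and (1) is proved.

For (2), conjugate $A$, $X$ and $X'$ by $E^c$. We may thus assume that
$d(Y)>0$, and $A$ is now an operator over $L$. The coefficient of $\theta$
in $Y$ has order $\nu(Y)$. So the vector part $v$ of $Y$ satisfies
\[
\nu\bigl(v(E)/E\bigr)=\nu(Y)-a,\qquad
\nu(v(f))\geq\nu(Y)+\nu(f)\quad(f\in L).
\]
Hence the equation $v(f)-f\,v(E)/E=1$ can be solved by iteration, and its
solution $f\in L$ has $\nu(f)=a-\nu(Y)$. Put $s=f/E$ and $W=sX=fY$. Then
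\[
[X,s]=1,\qquad\nu(W)=a>0,\qquad s^jX^j=W(W-1)\cdots(W-j+1).
\]

Over the field $L(E)$ there is a unique expansion $A=\sum B_jX^j$ with
$[B_j,s]=0$. The form $ds/s$ and the operator $W$ are defined over $L$.
Therefore the operators $C_j=s^{-j}B_j$ are defined over $L$ as well.

Put $\mu=Em$, so that $[A,X]=\mu A$. The operators $[B_j,X]$ commute with
$s$, so uniqueness of the expansion gives $[B_j,X]=\mu B_j$. Multiplying by
$s$ and using $[s^j,W]=-js^j$, we obtain
\[
[C_j,W]=(fm+j)\,C_j .
\]
The left side has order at least $\nu(C_j)+a$. So $C_j\neq0$ implies
$\nu(fm+j)>0$, and this holds for at most one $j$. Thus
\begin{equation}\label{split}
A=BX^j,\qquad[X,s]=1,\qquad[B,s]=0,\qquad[B,X]=\mu B .
\end{equation}
Conjugating back by $E^{-c}$, we get such relations for the original $A$.

They involve finitely many elements of an extension of the differential
field generated by the coefficients of $A$. By Seidenberg's theorem
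\cite{Sei}, \cite{PPR}, a finitely generated extension of this field embeds
over it into the meromorphic functions on some smaller domain. So
(\ref{split}) has a holomorphic solution on an open subset of $M$.

There we choose coordinates $(s,y)$ and a trivialization with
$X=\partial_s$. Then $B$ does not contain $\partial_s$, and its
$s$-derivative is $-\mu B$. Hence $B$ is a function times an operator
$C(y,\partial_y)$, and the equation is split.
\end{proof}

\subsection{Divergence}

The next result shows that finite type and regularity are necessary.

\begin{theorem}\label{diverge}
If $\cM$ has infinite type, there is a divergent formal equivalence of $A$
with itself at some point. If $\cM$ has finite type and is irregular along
$H$, then at a general point $q\in H$ there is a divergent formal
equivalence between $A$ and a holomorphic operator.
\end{theorem}

\begin{proof}
We denote a symmetry $(X,X')$ by the single letter $X$, and an equivalence
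$(T,T')$ by $T$.

In the first case, at a suitable point there are formal symmetries $X_j$
vanishing to orders $2\leq N_1<N_2<\cdots$. Then $\exp(\sum c_jX_j)$ is a
formal equivalence. Its terms of degree $N_j$ are $c_j$ times the lowest
terms of $X_j$, plus terms depending only on $c_1,\dots,c_{j-1}$. It
diverges if the $c_j$ grow fast enough.

In the second case let $\cS$ be the sheaf of flat symmetries from Theorem
\ref{known}(3). Its stalks are finite dimensional Lie algebras. For an
object $Z$ defined near the interval
$\vartheta\leq\arg x\leq\vartheta+2\pi$, let $Z^-$ and $Z^+$ be its germs
at the two ends. Both are regarded as germs in the direction $\vartheta$.
Let $\mathcal V_\vartheta$ be the space of sections of $\cS$ over this
interval.

\emph{Step 1: a cocycle.}
The group $H^1(S^1,\cS)$ is generated by \v{C}ech cocycles supported on a
single overlap of two arcs. Such a cocycle is given by a germ
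$X\in\cS_\vartheta$, and it is a coboundary if $X=Z^+-Z^-$ with
$Z\in\mathcal V_\vartheta$. Since $H^1\neq0$, we can fix $\vartheta$ and an
$X$ that is not of this form. Since $H^0=0$, the linear map
\[
\mathcal V_\vartheta\oplus\C\to\cS_\vartheta,\qquad
(Z,c)\mapsto Z^+-e^{\tau\,\mathrm{ad}X}Z^--cX
\]
is injective for $\tau=0$, and hence for small $\tau$. So for small $\tau$
\begin{equation}\label{nosol}
Z^+\neq X+e^{\tau\,\mathrm{ad}X}Z^-\quad\text{for all }
Z\in\mathcal V_\vartheta .
\end{equation}

\emph{Step 2: gluing.}
Add fibre coordinates $\omega,\omega'$. Regard $(\phi,g,g')$ as the map
that acts by $\phi$ on the base and adds $\log g,\log g'$ to
$\omega,\omega'$. A symmetry becomes the vector field
$v+c\,\partial_\omega+c'\partial_{\omega'}$. In the problem for operators
one fibre coordinate suffices.

Let $\Sigma$ be the sector
$\vartheta-\varepsilon<\arg x<\vartheta+2\pi+\varepsilon$, with
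$|x|,|y|,|\tau|$ small. Take a smooth function $\chi(\arg x)$ that equals
$1$ near the upper end and vanishes outside a small neighbourhood of this
end, on which $X$ is defined. Let $F$ move each point of $\Sigma$ along $X$
for the time $-\tau\chi(\arg x)$, and let it fix $\tau$.

The map $F$ is holomorphic near both ends, and $F-\mathrm{id}$ is flat
together with all its derivatives. So the pull-back by $F$ of the complex
structure on the space of $(x,y,\tau)$ is single-valued. It extends
smoothly to $x=0$, where it agrees with the standard structure to infinite
order, and it is integrable.

By the Newlander--Nirenberg theorem it has holomorphic coordinates
$(\tilde x,\tilde y,\tau)$ near $(q,0)$. The hypersurface $x=0$ keeps its
complex structure, so we may assume that $\tilde x=0$, $d\tilde x=dx$ and
$\tilde y=y$ on it.

For the new structure, $\bar\partial(\omega\circ F-\omega)$ is a
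single-valued, smooth, $\bar\partial$-closed form on the base. By the
Dolbeault lemma it equals $\bar\partial\beta$ with a smooth single-valued
$\beta$. Put $\tilde\omega=\omega+\beta$, and define $\tilde\omega'$ in the
same way. Let $\Psi=(\tilde x,\tilde y,\tau,\tilde\omega,\tilde\omega')$.

The map $\Psi\circ F^{-1}$ is holomorphic over a slightly smaller sector.
It defines a holomorphic family of transformations $T_\tau$ with
\[
T_\tau^+=e^{\tau X}T_\tau^- .
\]
The asymptotic expansion $\wh T_\tau$ of $T_\tau$ in powers of $x$ is the
Taylor series of $\Psi$ along $x=0$. It does not contain $\bar x$, and its
coefficients are holomorphic in $(y,\tau)$, because $\Psi$ satisfies the
standard Cauchy--Riemann equations to infinite order on $x=0$.

Since $X$ is a symmetry, the operator $B_\tau=(T'_\tau)^{-1}AT_\tau$ is
single-valued for $\tilde x\neq0$. Its coefficients are bounded, so it is
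holomorphic at the origin. Thus $\wh T_\tau$ is a formal equivalence at $q$
between $A$ and $B_\tau$.

\emph{Step 3: divergence.}
Suppose that $\wh T_\tau$ converges at $q$ for all small $\tau$. By Baire's
theorem the convergence is uniform for $\tau$ in some small disc. On this
disc the sum $\widetilde T_\tau$ is holomorphic in $\tau$.

Then $S_\tau=T_\tau\widetilde T_\tau^{-1}$ is an equivalence of $A$ with
itself on the large sector. It differs from the identity by flat terms, and
$S_\tau^+=e^{\tau X}S_\tau^-$. Therefore $Z=(dS_\tau/d\tau)S_\tau^{-1}$
lies in $\mathcal V_\vartheta$ and satisfies
$Z^+=X+e^{\tau\,\mathrm{ad}X}Z^-$. This contradicts (\ref{nosol}).
\end{proof}

\section{Equivalence of differential operators}

\subsection{The convergence criterion}

The results of the previous sections combine as follows.

\begin{theorem}\label{main}
The following holds both for operators, with $\cM=\cM_A$, and for
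equations, with $\cM=\cM_{[A]}$.
\begin{enumerate}
\item If $\cM$ has finite type, then every formal equivalence, at any
point, between $A$ and a holomorphic operator is Gevrey.
\item If in addition $\cM$ is regular at $p$, then every such formal
equivalence at $p$ converges.
\item All such formal equivalences converge at all points of $M$ if and
only if $\cM$ has finite type and is regular at all points.
\end{enumerate}
\end{theorem}

\begin{proof}
Expand $(AT-T'B)u$ in the functions $(\partial^\alpha u)\circ\phi$. The
coefficients are holomorphic in $(x,\phi)$, and they are polynomial in $g$,
$g'$ and the derivatives of $\phi$ and $g$. So (\ref{equiv}) is a system of
the kind considered in Theorem \ref{maillet}.

At a formal solution write the variations of the unknowns as
\[
\dot\phi=v(\phi),\qquad\dot g=v(g)+cg,\qquad\dot g'=v(g')+c'g' .
\]
This is an invertible linear change over $\wh\cO$, and it means that
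$\dot T=XT$ and $\dot T'=X'T'$. The variation of $AT-T'B$ is then
\[
AXT-X'T'B=(AX-X'A)\,T .
\]
Composition with $T$ acts on the coefficients of an operator by an
invertible linear map. Hence the linearization is $\wh K\otimes_K\cM$.

Now (1) and (2) follow from Theorem \ref{maillet}, and (3) follows from (2)
and Theorem \ref{diverge}.
\end{proof}

Let $\mathbf G_l$ be the algebraic group of $(k+l)$-jets of the pairs
$(\phi,g)$, or of the triples $(\phi,g,g')$, with $\phi(0)=0$. It acts
algebraically on the $l$-jets of operators of order at most $k$ by
$B\mapsto T'BT^{-1}$.

\begin{corollary}\label{orbits}
Let $\cM$ have finite type and be regular at $p$. An analytic germ $B$ is
analytically equivalent to the germ of $A$ at $p$ if and only if, for every
$l$, their $l$-jets lie in the same $\mathbf G_l$-orbit. This holds over
$\C$ and over $\mathbb R$. In particular, $C^\infty$-equivalence implies
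analytic equivalence.
\end{corollary}

\begin{proof}
Let $C_l\subset\mathbf G_l$ be the set of elements taking the $l$-jet of
$B$ to that of $A$, and assume that it is non-empty for all $l$. It is a
coset of an algebraic subgroup. The images in $C_l$ of the sets $C_{l'}$,
$l'\geq l$, form a decreasing sequence of cosets of Lie subgroups with
finitely many components. Such a sequence stabilizes. Hence
$\varprojlim C_l$ is non-empty. Its elements are formal equivalences, and
they converge by Theorem \ref{main}. The converse is clear.
\end{proof}

\subsection{Operators in line bundles}

Theorems \ref{finite}, \ref{regular}, \ref{main} and Proposition
\ref{trans} give our main application.

\begin{theorem}\label{operators}
Let $A$ be not tangent to a foliation. Then all formal equivalences between
the operator $A$ and holomorphic operators are Gevrey.

If moreover $A$ preserves no hypersurface through $p$ or, more generally,
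is transversal to all of them, then all these formal equivalences at $p$
converge. In this case the jet orbits of Corollary \ref{orbits} are a
complete system of analytic invariants of $A$ at $p$.
\end{theorem}

\begin{corollary}\label{cases}
All formal equivalences of the operator $A$ at $p$ converge in each of the
following cases.
\begin{enumerate}
\item $A=\sum a^{ij}\partial_i\partial_j+\cdots$ has order $2$, and
$\det(a^{ij})\in\cO$ is non-zero and has no multiple factors.
\item The points where the symbol does not essentially involve all $n$
variables form a set of complex codimension at least $2$.
\item $A=\sum_{j\geq1}X_j^2+X_0+c$ is real-analytic, and the vector fields
$X_0,X_1,\dots$ and their brackets span the tangent space at $p$.
\item The only symmetries of $A$ at general points are the constants,
i.e.\ $\dim_K\cM_A=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In cases (1) and (2) the symbol involves all variables at general points,
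so $A$ is not tangent to a foliation. If $A$ preserved a hypersurface, then
near its smooth points $A$ would be a polynomial in $x\partial_x$ and
$\partial_y$. The symbol would then miss one variable along $x=0$, and in
case (1) the determinant would be divisible by $x^2$.

In case (3) suppose that $A$ is tangent to $\cF$. At general real points
the image of the non-negative symbol $\sum X_j^2$ is spanned by the $X_j$,
$j\geq1$, and it lies in $\cF$. So these fields belong to $\cF$, and then
so does $X_0$. This contradicts the bracket condition.

Suppose next that $A$ preserves $\{h=0\}$. Being real, it also preserves
the conjugate hypersurface. So $u=|h|^2$ satisfies $Au=bu$ with a
real-analytic $b$. For a large constant $C$ we have
$(\sum X_j^2+X_0-C)(-u)\geq0$ near $p$, and $-u$ attains its maximum $0$ at
$p$. By Bony's maximum principle \cite{Bony}, $u$ vanishes at all nearby
points reached from $p$ by broken trajectories of $X_0$ and $\pm X_j$,
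$j\geq1$. These points contain an open set \cite{Kr}. Hence $h=0$, a
contradiction.

In case (4) the connection has rank one, and $X=1$ gives a non-zero
meromorphic solution. So it is regular, and Theorem \ref{main} applies.
\end{proof}

Case (1) includes the Tricomi operator $y\partial_x^2+\partial_y^2$ and the
Keldysh operator $\partial_x^2+y\partial_y^2$, with arbitrary lower order
terms. It includes all points of type change, in any dimension, at which
the differential of the determinant is non-zero.

Case (3) includes degenerate parabolic operators and sums of squares at
points of any singularity. Case (4) extends the classification of operators
in general position to the poles and critical points of their invariants.

\subsection{Differential equations}

For equations we take finite type as a hypothesis. Theorems \ref{regular},
\ref{main} and Propositions \ref{symbol}, \ref{trans} give the following.

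\begin{theorem}\label{equations}
Let $\cM_{[A]}$ have finite type, and let the equation $Au=0$ be not split.
Both conditions hold if at one point the symbol is not of the form
$\zeta_1^{\,j}Q(\zeta_2,\dots,\zeta_n)$.

If $A$ preserves no hypersurface through $p$ or, more generally, is
transversal to all of them, then every formal equivalence at $p$ between
this equation and a holomorphic one converges.
\end{theorem}

\begin{corollary}
Let $n\geq2$, and let $A$ be as in Corollary \ref{cases}(1). If $n=2$,
assume that the Laplace invariants do not both vanish identically. Then all
formal equivalences of the equation $Au=0$ at $p$ converge.
\end{corollary}

\begin{proof}
We have seen that $A$ preserves no hypersurface through $p$. For $n\geq3$
Proposition \ref{symbol} applies, since an excluded quadratic form is
degenerate or has rank at most $2$.

Let $n=2$. A split equation with non-degenerate symbol is locally
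equivalent to $u_{sy}=0$, whose Laplace invariants vanish. In
characteristic coordinates near a general point, a non-zero Laplace
invariant $I$ defines a metric $I\,ds\,dy$ that is preserved by the vector
part of every symmetry. A symmetry with zero vector part is a constant. So
$\cM_{[A]}$ has finite type.
\end{proof}

\subsection{Example: Divergent equivalences}

We show that no hypothesis of Theorems \ref{operators} and \ref{equations}
can be omitted. The need for finite type, and thus for the condition on
foliations at general points, is the first part of Theorem \ref{diverge}.

For the condition on hypersurfaces, put
\[
V=t^2\partial_t+x\partial_x,\qquad
\widetilde V=t^2\partial_t+(x-t)\partial_x,
\]
and let $A=\partial_x^3+V^3$ and $B=\partial_x^3+\widetilde V^3$. For
$t\neq0$ the symbol of $A$ has three distinct characteristics. So $A$ and
its equation satisfy all our other hypotheses, but $A$ preserves the line
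$t=0$.

Euler's divergent series $f=\sum_{j\geq1}(j-1)!\,t^j$ is the only formal
solution of $t^2\,df/dt=f-t$. The substitution $x\mapsto x-f(t)$ preserves
$\partial_x$ and takes $\widetilde V$ to $V$. So the operators $A$ and $B$
are formally equivalent at the origin.

Even their equations are not analytically equivalent. The Hessians of the
symbols are proportional to the products $\partial_x\cdot V$ and
$\partial_x\cdot\widetilde V$. So an analytic equivalence would take the
singular foliation of $V$ to that of $\widetilde V$. The two axes would go
to transversal smooth invariant curves of $\widetilde V$. One of these
curves would be a graph over the $t$-axis, and $f$ would converge.

Finally, the ordinary operator $A=x^2\partial_x^2-\partial_x$ preserves no
point, and its equation has finite type. The equation is split, since $A$
is proportional to $\partial_s^2$ with $\partial_s=e^{1/x}\partial_x$. The
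symmetry $\partial_s$ shows that $\cM_{[A]}$ is irregular at $0$. By
Theorem \ref{diverge} the equation has a divergent formal equivalence
there.

\end{document}
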